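\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\og}{\overline{g}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\obox}{\overline{\Box}}

\title{EXACT AND GLOBAL CONFORMAL GEOMETRIZATION OF QUANTUM MATTER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
{\it Shojai, Shojai and Golshani\cite{SSG} represented the quantum potential $Q$ of a spinless particle by a conformal factor of the metric. Their action imposes this factor with a multiplier, its scalar--tensor successors give it only approximately, and the resulting metric exists only where $1+Q>0$. Here a scalar--tensor theory of classical dust is given which yields the factor $1+Q$ and the Einstein--Klein--Gordon equations exactly. No theory with a nondegenerate kinetic matrix can do this, and the one given is the only one with at most two scalars. On a flat background, an infinite--dimensional family of normalizable positive--energy packets is then constructed for which $1+Q>0$ at every event and the physical metric is causally geodesically complete. For wide packets this property is decided, apart from borderline cases, by the zeros of the momentum wave function on the complex mass shell.}
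\end{abstract}

\section{Quantum Effects and the Conformal Factor}

In Refs.\ \cite{BQG,SSG}, an observation of de Broglie\cite{DB} was developed into a geometric description of quantum matter. A wave function $\Psi=\chi e^{iS/\hbar}$, with $\chi>0$, obeys the Klein--Gordon equation\footnote{Barred quantities belong to the background metric. The signature is $(+,-,-,-)$ and $c=1$. For the direction of the rescaling (\ref{phys}) we follow \cite{NM,REV}.}
\begin{equation}
\obox\Psi+\frac{m^2}{\hbar^2}\Psi=0
\end{equation}
if and only if
\begin{equation}
X\equiv\og^{\mu\nu}\partial_\mu S\,\partial_\nu S=m^2(1+Q),\qquad
\on_\mu(\chi^2\on^\mu S)=0,\qquad
Q=\frac{\hbar^2}{m^2}\frac{\obox\chi}{\chi}.
\end{equation}
In the physical metric
\begin{equation}
g_{\mu\nu}=\Omega^2\og_{\mu\nu},\qquad \Omega^2=1+Q,
\label{phys}
\end{equation}
the gradient of $S$ has constant length $m$, so the Bohmian trajectories are geodesics. Two questions about this description have remained open.

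The first is whether it follows exactly from a scalar--tensor action. In \cite{SSG} the conformal factor is enforced by a Lagrange multiplier, and the continuity equations of the two frames agree only up to terms of order $\hbar^2$. That paper ends by proposing that a scalar--tensor theory should fix the factor through its field equations. The one--scalar theory of \cite{STQ} puts $Q$ into the action and gives (\ref{phys}) to first order. The two--scalar theory of \cite{NM} obtains $Q$ perturbatively, with correction terms. The weights chosen in \cite{JC} restore the continuity equation but leave a quantum force.

The second is whether the physical metric exists on the whole space--time. It does not exist at a node of $\Psi$, or where $1+Q\le0$. The usual remedies replace $1+Q$ by $e^Q$\cite{EXP}, which changes the wave equation, or replace the current\cite{HDN,AM}. Restricting the states instead\cite{KY} is regarded as unworkable\cite{AM}, and Ref.\ \cite{AF} concludes that the Klein--Gordon current is never a probability current.

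Positivity on an initial slice is not enough, although this is asserted in \cite{REV}. With $\hbar=1$, $0<p<m/2$ and $E=\sqrt{m^2+p^2}$, consider
\begin{equation}
\psi=e^{-imt}+2ie^{-iEt}\cos px .
\end{equation}
At $t=0$ its current $(m+4E\cos^2px,\,-2p\sin px)$ is timelike everywhere. At $t=\pi/[2(E-m)]$ it equals $e^{-imt}(1+2\cos px)$ and has nodes. We know of no earlier proof that the physical metric is global for any normalizable free packet.

Section 2 answers the first question, with gravity included. Sections 3 and 4 treat the second on a flat background.

\section{An Exact Scalar--Tensor Theory}

Consider classical dust of density $n>0$, minimally coupled to the physical metric in a general theory with $N$ scalars $\phi^i$:
\begin{equation}
{\cal A}=\int d^4x\sqrt{-g}\left\{-\frac{F{\cal R}}{2\kappa}+Z_{ij}\nabla_\mu\phi^i\nabla^\mu\phi^j-U+n\left(\nabla_\mu S\nabla^\mu S-m^2\right)\right\}.
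\label{gen}
\end{equation}
Here $F>0$, $Z_{ij}$ and $U$ are smooth functions of $\phi$. Put $\Omega^2=1/F$, $\og=Fg$ and $\rho=n\Omega^2$. Up to a boundary term,
\begin{equation}
{\cal A}=\int d^4x\sqrt{-\og}\left\{-\frac{\overline{\cal R}}{2\kappa}+G_{ij}\on_\mu\phi^i\on^\mu\phi^j-V+\rho\,(X-m^2\Omega^2)\right\},
\label{ein}
\end{equation}
where $V=U/F^2$ and the kinetic matrix is $G_{ij}=Z_{ij}/F+3\partial_iF\partial_jF/(4\kappa F^2)$.

Now take two positive scalars $\Omega$ and $\chi$, with the action
\begin{multline}
{\cal A}=\int d^4x\sqrt{-g}\,\Big\{-\frac1{2\kappa}\Big(\frac{\cal R}{\Omega^2}+6\frac{\nabla_\mu\Omega\nabla^\mu\Omega}{\Omega^4}\Big)
+\frac{\hbar^2}{\Omega^2}\nabla_\mu\chi\nabla^\mu\chi\\
+m^2\chi^2\,\frac{\Omega^2-1}{\Omega^4}+n\left(\nabla_\mu S\nabla^\mu S-m^2\right)\Big\}.
\label{act}
\end{multline}
It contains neither $Q$ nor any multiplier other than the dust density. In the form (\ref{ein}) it has
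\begin{equation}
G_{ij}\,d\phi^id\phi^j=\hbar^2d\chi^2,\qquad V=m^2\chi^2(1-\Omega^2).
\label{GV}
\end{equation}
Treating $\Omega$, $\rho$, $\chi$, $S$ and $\og_{\mu\nu}$ as the independent fields, one finds:
\begin{enumerate}
\item The equation of $\Omega$:
\begin{equation}
\rho=\chi^2 .
\label{e1}
\end{equation}
\item The Hamilton--Jacobi equation:
\begin{equation}
X=m^2\Omega^2,\quad\mbox{that is,}\quad \nabla_\mu S\nabla^\mu S=m^2 .
\label{e2}
\end{equation}
\item The equation of $\chi$:
\begin{equation}
\hbar^2\obox\chi=m^2\chi(\Omega^2-1),\quad\mbox{that is,}\quad\Omega^2=1+Q .
\end{equation}
\item The continuity equation, exact in both frames:
\begin{equation}
\on_\mu(\rho\on^\mu S)=\Omega^4\,\nabla_\mu(n\nabla^\mu S)=0 .
\end{equation}
\item The Einstein equations, simplified with (\ref{e1}) and (\ref{e2}):
\begin{equation}
\frac{\overline{\cal G}_{\mu\nu}}{\kappa}=2\hbar^2\partial_\mu\chi\partial_\nu\chi+2\chi^2\partial_\mu S\partial_\nu S
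-\og_{\mu\nu}\left[\hbar^2\on_\alpha\chi\on^\alpha\chi+\chi^2(X-m^2)\right].
\label{e5}
\end{equation}
\end{enumerate}
The right side of (\ref{e5}) is the energy--momentum tensor of $\Psi=\chi e^{iS/\hbar}$. Conversely, an Einstein--Klein--Gordon solution with $\chi>0$ and $X>0$ satisfies all five equations once $\rho$ and $\Omega$ are defined by (\ref{e1}) and (\ref{e2}). Taking $S$ modulo $2\pi\hbar$, we have shown:

\begin{result}
The solutions of (\ref{act}) correspond one to one with the Einstein--Klein--Gordon solutions that have no nodes and a timelike current. On each of them $\Omega^2=1+Q$ exactly, and the matter is conserved geodesic dust in the physical metric.
\end{result}

In particular, the theory has the degrees of freedom and the local Cauchy problem of the Einstein--Klein--Gordon system. Its first term is the singular Brans--Dicke term, familiar from mimetic dust\cite{HV}. A related two--field action, in which dust is a limit of a complex scalar, was studied in \cite{BR}. The next two results show that the choice (\ref{act}) is forced.

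\begin{result}
Let $N$ be arbitrary, and suppose that $\det G_{ij}\ne0$ at some value of $\phi$. Then there are no smooth positive functions $B(\phi)$ and $\chi(\phi,n)$ such that $\chi e^{iS/\hbar}$ obeys the Klein--Gordon equation of the metric $B^2\og$ on every solution of (\ref{gen}).
\end{result}

To see this, take $\og$ to be a Robertson--Walker metric with scale factor $b$ and $H=\dot b/b$. For homogeneous fields the equations are $\dot S=m\Omega$, $b^3\rho\Omega=\mbox{const}$, and
\begin{gather}
2G_{ij}\Big(\frac{D\dot\phi^j}{dt}+3H\dot\phi^j\Big)=-\partial_iV-m^2\rho\,\partial_i\Omega^2,\\
\frac{\ddot b}{b}=-\frac\kappa3\left(2G_{ij}\dot\phi^i\dot\phi^j-V+m^2\rho\Omega^2\right),
\end{gather}
where $D/dt$ is the covariant derivative of $G_{ij}$. The Friedmann constraint is propagated by these equations, and it can be met initially by choosing the spatial curvature. So we may start at the given $\phi$, with $\dot\phi=0$, a fixed $\rho$, and an arbitrary $H$. At that instant $\ddot\phi$ and $\ddot b/b$ do not depend on $H$.

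Suppose that the Klein--Gordon equation of $B^2\og$ holds. Its imaginary part gives $\xi\equiv B\chi\propto b^{-3/2}\Omega^{-1/2}$. Its real part is
\begin{equation}
\hbar^2\left(\frac{\obox\xi}{\xi}-\frac{\obox B}{B}\right)=m^2(\Omega^2-B^2).
\end{equation}
At the initial instant this reads
\begin{equation}
-\frac34H^2-\frac32\frac{\ddot b}{b}-\frac{\ddot\Omega}{2\Omega}-\frac{\ddot B}{B}=\frac{m^2}{\hbar^2}(\Omega^2-B^2).
\end{equation}
Only the first term depends on $H$, which is a contradiction.

After a rescaling of the metric, the action of \cite{NM} is of the type (\ref{gen}) wherever its squared mass is positive. Its kinetic matrix is nondegenerate for all but one value of the Brans--Dicke parameter. Away from that value, no choice of its constants makes it exact.

\begin{result}
Let $N\le2$. Suppose that every Einstein--Klein--Gordon solution with $\chi>0$, $X>0$ extends locally to a solution of (\ref{gen}) with the same $\og$ and $S$, and with $\rho=\chi^2$. Then $N=2$. Near the field values taken at any event where $d\chi\wedge dX\ne0$ and $X\neq m^2$, the action is (\ref{act}) up to a redefinition of the scalars.
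\end{result}

Indeed, the two energy--momentum tensors must agree, so
\begin{equation}
E_{\mu\nu}=G_{ij}\partial_\mu\phi^i\partial_\nu\phi^j-\hbar^2\partial_\mu\chi\partial_\nu\chi
\end{equation}
is proportional to $\og_{\mu\nu}$. Its rank is at most three, so it vanishes. The remaining terms, with $X=m^2\Omega^2$, give $V=m^2\chi^2(1-\Omega^2)$.

At an event of the stated kind, $\Omega(\phi(x))$ and $V(\phi(x))$ therefore have independent differentials. Hence $N=2$, the map $x\mapsto\phi(x)$ is a submersion, and $\Omega$ and $[V/(m^2(1-\Omega^2))]^{1/2}$ are coordinates on field space. The second coordinate pulls back to $\chi$, so $E_{\mu\nu}=0$ gives (\ref{GV}).

Such events occur for all values $\chi_0>0$ and $0<X_0\ne m^2$. On a slice with coordinates $q_i$, take the metric $u^4\delta_{ij}$, zero extrinsic curvature, $S=0$ and $\chi=\chi_0+q_1$. Let the normal derivatives of $\chi$ and $S$ be $0$ and $(X_0+q_2)^{1/2}$. The momentum constraint holds identically. The Hamiltonian constraint
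\[
-4\Delta u=\kappa\left[\hbar^2u+u^5\chi^2(X_0+q_2+m^2)\right]
\]
has a local positive solution by the Cauchy--Kovalevskaya theorem. The local existence theorem for the Einstein--scalar equations\cite{CB} then gives the required solution.

\section{Wave Packets with a Global Physical Metric}

From now on the background is Minkowski space, $\Psi$ is a test field, and $\hbar=1$. Write $x=(t,{\bf x})$, $r=|{\bf x}|$ and $e=(1,{\bf 0})$. Let $\Gamma$ be the closed future cone and $\Gamma^\circ$ its interior. The relation $u\preceq v$ means $v-u\in\Gamma$, or equivalently $\ell\cdot u\le\ell\cdot v$ for all $\ell\in\Gamma$. On $\Gamma$ the length $\|u\|=\sqrt{u\cdot u}$ is superadditive, and so it is increasing for this order.

For a bounded function $f$ on the positive mass shell, the integral
\begin{equation}
\Psi_f(z)=\int\frac{d^3p}{p^0}\,e^{-p\cdot z}f(p)
\end{equation}
is holomorphic in the tube $T=\Gamma^\circ+i\mathbb{R}^4$\cite{KA}. For $a>0$, the packet
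\begin{equation}
\psi(x)=\Psi_f(ae+ix)
\end{equation}
is a positive--energy solution with momentum wave function $e^{-ap^0}f(p)$. Its charge and energy are finite. Define
\begin{equation}
P^\mu=-\frac{\partial^\mu\Psi_f}{\Psi_f},\qquad k=\re P .
\end{equation}
At $z=ae+ix$ the vector $k^\mu=-\partial^\mu S$ is the current divided by $|\psi|^2$, so $k\cdot k=m^2(1+Q)$.

We call the packet {\it regular} if it has no nodes, its current is future timelike at every event, and all timelike and null geodesics of $g=(1+Q)\eta$ are complete. This $g$ is globally hyperbolic, being conformal to $\eta$. The Bohmian trajectories of a regular packet are subluminal and exist for all proper time.

\begin{result}
Let $a>0$ be arbitrary. Take an empty, finite or infinite sequence of vectors $w_j\in\Gamma$ and complex numbers $\beta_j$, and a complex measure $\nu$ on $\Gamma$, such that
\begin{equation}
\re\beta_j>0,\qquad\sum_j\frac{w_j^0}{\re\beta_j}<\infty,\qquad\int\Big(1+\frac{8w^0}{a}\Big)d|\nu|(w)<1 .
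\label{hyp}
\end{equation}
Then the packet with momentum wave function
\begin{equation}
e^{-ap^0}\Big(1+\int e^{-w\cdot p}\,d\nu(w)\Big)\prod_j\frac{\beta_j}{\beta_j+w_j\cdot p}
\label{fam}
\end{equation}
is regular.
\end{result}

The derivation uses a stronger property, formulated in the tube. We call $\Psi$ {\it monotone} if it has no zeros in $T$ and $k\in\Gamma^\circ$ throughout $T$. In that case
\begin{equation}
|\Psi(z+w)|\le|\Psi(z)|\qquad(w\in\Gamma).
\label{mon}
\end{equation}

\paragraph{Estimates for monotone functions.}
Let $\Psi$ be monotone, $\re z\succeq ye$ with $y>0$, and let $w,\ell\in\Gamma$ be nonzero. Since $w\preceq2w^0e$, the function $H(\zeta)=\ell\cdot P(z+\zeta w)$ is holomorphic, with positive real part, for $\re\zeta>-d$, where $d=y/(2w^0)$. The Schwarz--Pick lemma gives
\begin{equation}
|H'(\zeta)|\le\frac{\re H(\zeta)}{d+\re\zeta}.
\label{SP}
\end{equation}
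Integrating along a segment from the origin,
\begin{equation}
k(z+\zeta w)\succeq e^{-2w^0|\zeta|/y}\,k(z)\qquad(\re\zeta\ge0).
\label{H1}
\end{equation}
For real $\zeta\ge0$, (\ref{SP}) gives $\re H(\zeta)\le(1+\zeta/d)\re H(0)$, and hence $|H'(\zeta)|\le\re H(0)/d$. Therefore
\begin{equation}
|\ell\cdot P(z+w)-\ell\cdot P(z)|\le\frac{2w^0}{y}\,\ell\cdot k(z).
\label{H2}
\end{equation}
Also, by the Herglotz representation, any holomorphic function with positive real part on $\re\zeta>-d$ is $O(1+|\zeta|^2)$ on $\re\zeta\ge0$.

\paragraph{The case $f=1$.}
This gives Kaiser's relativistic coherent states\cite{KA}:
\begin{equation}
W(z)=\Psi_1(z)=4\pi m\,\frac{K_1(ms)}{s},\qquad s=\sqrt{z^2},\quad\re s>0 .
\end{equation}
Since $K_1$ has no zeros in the right half--plane, $W$ has none in $T$. The Bessel recurrences give
\begin{equation}
P_W=\frac{K_2(ms)}{K_1(ms)}\,\frac{mz}{s}=2z\left[\frac1{s^2}+\frac{mK_0(ms)}{2sK_1(ms)}\right].
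\label{PW}
\end{equation}
We use the formula of Grosswald and Ismail\cite{GR,IS}:
\begin{equation}
\frac{K_0(\sqrt\zeta)}{\sqrt\zeta\,K_1(\sqrt\zeta)}=\frac4{\pi^2}\int_0^\infty\frac{dq}{q\,(\zeta+q^2)\,[J_1^2(q)+Y_1^2(q)]},\qquad|\arg\zeta|<\pi .
\end{equation}
It turns (\ref{PW}) into
\begin{equation}
P_W=2z\int_{[0,\infty)}\frac{d\mu(\lambda)}{z^2+\lambda},\qquad
d\mu=\delta_0+\frac{d\lambda}{\pi^2\lambda\,[J_1^2+Y_1^2](m\sqrt\lambda)},
\end{equation}
where $\delta_0$ is the unit mass at the origin. By Lorentz invariance it suffices to take $z=ye+ix$. Then $z^2=y^2-x^2+2iyt$, and
\begin{equation}
k_W=2y\int\frac{v_\lambda\,d\mu(\lambda)}{|z^2+\lambda|^2},\qquad v_\lambda=(\lambda+y^2+t^2+r^2,\;2t{\bf x}).
\label{kW}
\end{equation}
Each $v_\lambda$ is future timelike, because
\begin{equation}
v_\lambda\cdot v_\lambda=(\lambda+y^2-x^2)^2+4t^2(\lambda+y^2)>0 .
\end{equation}
As $\mu$ is positive, {\it $W$ is monotone}.

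We shall also need that, for each $u_0>0$,
\begin{equation}
\inf_{|t|\ge r-u_0}\|k_W(ae+ix)\|>0 .
\label{low}
\end{equation}
For $|t|\le1$ this follows from compactness. For $|t|\ge1$ we have $x^2\ge-u_0(2|t|+u_0)$. Keep in (\ref{kW}) only the interval
\[
|t|\le\lambda-\max(x^2,0)\le2|t| .
\]
On it $|z^2+\lambda|^2\le c_1t^2$ and $\|v_\lambda\|\ge2|t|\sqrt\lambda$. Also $d\mu\ge c_2\,d\lambda/\sqrt\lambda$, because $J_1^2(q)+Y_1^2(q)\sim2/(\pi q)$. The positive constants $c_1,c_2$ do not depend on $x$. Superadditivity now gives $\|k_W\|\ge4ac_2/c_1$.

\paragraph{The rational factors.}
Let $\Psi=\Psi_f$ be monotone, $w\in\Gamma$ nonzero, and $\re\beta>0$. Multiplying $f$ by $\beta/(\beta+w\cdot p)$ produces
\begin{equation}
\widetilde\Psi(z)=\beta\int_0^\infty e^{-\beta\tau}\Psi(z+\tau w)\,d\tau,\qquad(\beta-\partial_w)\widetilde\Psi=\beta\Psi,
\label{fil}
\end{equation}
where $\partial_w=w^\mu\partial/\partial z^\mu$. We show that {\it $\widetilde\Psi$ is monotone}. This is an analogue for the tube of the Libera--Bernardi theorem on starlike functions\cite{LI,BE}, and the extremum argument is modelled on Jack's lemma\cite{JA}.

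Fix $z\in T$. On the half--plane $\re\zeta>-d$ put
\begin{equation}
u(\zeta)=\frac{\widetilde\Psi(z+\zeta w)}{\beta\,\Psi(z+\zeta w)},\qquad h(\zeta)=w\cdot P(z+\zeta w).
\end{equation}
Then $\re h>0$, and (\ref{mon}) and (\ref{fil}) give
\begin{equation}
|u|\le\frac1{\re\beta},\qquad u'=(\beta+h)u-1 .
\label{ode}
\end{equation}
For $\epsilon>0$, the harmonic function $\re[u+\epsilon\log(1+\zeta)]$ tends to $+\infty$ as $\zeta\to\infty$ in $\re\zeta\ge0$. It therefore attains its minimum over that set at a point $\zeta_0$ of the imaginary axis. There the tangential derivative vanishes and the inward derivative is nonnegative. Thus $\tau_0=u'(\zeta_0)+\epsilon/(1+\zeta_0)$ is real and nonnegative. By (\ref{ode}),
\begin{equation}
\re u(0)\ge\re u(\zeta_0)=\re\frac{1+\tau_0-\epsilon/(1+\zeta_0)}{\beta+h(\zeta_0)}\ge-\frac{\epsilon}{\re\beta}.
\end{equation}
Since $\epsilon$ and $z$ are arbitrary, $\re u\ge0$ on the whole half--plane. If $\re u$ vanished at a point, $u$ would be an imaginary constant, whereas (\ref{ode}) would give $u=1/(\beta+h)$. Hence $\re u>0$, and $\widetilde\Psi$ has no zeros.

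The gradient of the second equation in (\ref{fil}) now yields
\begin{equation}
\widetilde P-u\,\partial_w\widetilde P=P .
\end{equation}
Let $\zeta(\tau)$ solve $d\zeta/d\tau=u(\zeta)$ with $\zeta(0)=0$. It exists for all $\tau\ge0$, stays in $\re\zeta\ge0$, and obeys $|\zeta(\tau)|\le\tau/\re\beta$. Along it,
\[
\frac{d}{d\tau}\big(e^{-\tau}\widetilde P\big)=-e^{-\tau}P .
\]
Moreover, by (\ref{mon}) and (\ref{fil}), in the Euclidean norm,
\[
|\widetilde P(z+\zeta w)|\le\frac1{|u(\zeta)|}\int_0^\infty e^{-\tau\re\beta}\,|P(z+(\zeta+\tau)w)|\,d\tau .
\]
The right side grows at most polynomially in $\zeta$, because $1/u$ and every $\ell\cdot P$ have positive real part. So there is no boundary term at infinity, and
\begin{equation}
\widetilde P(z)=\int_0^\infty e^{-\tau}\,P\big(z+\zeta(\tau)w\big)\,d\tau .
\label{avg}
\end{equation}
The new local momentum is thus a positive average of the old ones, and $\widetilde\Psi$ is monotone. Inserting (\ref{H1}) in (\ref{avg}),
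\begin{equation}
\widetilde k(z)\succeq\Big(1+\frac{2w^0}{y\,\re\beta}\Big)^{-1}k(z)\qquad(\re z\succeq ye).
\end{equation}

Start from $W$ and apply this step once for each factor of the product in (\ref{fam}). The partial products have modulus at most one, and by (\ref{hyp}) they converge pointwise to a nowhere vanishing function $f_0$. The corresponding tube functions converge locally uniformly to $\Psi_{f_0}$. This limit is not identically zero, by uniqueness of the Fourier transform, so by Hurwitz's theorem it has no zeros. It is monotone, since for $\re z\succeq ye$
\begin{equation}
k_{f_0}\succeq\gamma(y)\,k_W,\qquad\gamma(y)=\prod_j\Big(1+\frac{2w_j^0}{y\,\re\beta_j}\Big)^{-1}>0 .
\label{gam}
\end{equation}

\paragraph{The measure.}
Let $\Psi=\Psi_f$ be monotone, and let $\nu$ be any finite complex measure on $\Gamma$ with $N_\nu=\int w^0d|\nu|<\infty$. For $M(p)=\int e^{-w\cdot p}d\nu(w)$ we have
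\begin{equation}
\Psi_{Mf}=D\,\Psi,\qquad D(z)=\int R_w(z)\,d\nu(w),\qquad R_w(z)=\frac{\Psi(z+w)}{\Psi(z)} .
\label{D}
\end{equation}
Here $|R_w|\le1$ and $\partial_\ell R_w=-R_w\,\ell\cdot[P(z+w)-P(z)]$. By (\ref{H2}), wherever $D\ne0$ and $\re z\succeq ye$,
\[
|\ell\cdot P_{Mf}-\ell\cdot P_f|=\frac{|\partial_\ell D|}{|D|}\le\frac{2N_\nu}{y|D|}\,\ell\cdot k_f .
\]
Consequently
\begin{equation}
|D(z)|>\frac{4N_\nu}{y}\quad\Longrightarrow\quad k_{Mf}(z)\succeq\tfrac12k_f(z).
\label{half}
\end{equation}
Apply this to $f_0$ and the measure $\delta_0+\nu$, with $\nu$ as in (\ref{hyp}). Then $|D|\ge1-\int d|\nu|>8N_\nu/a$. Together with (\ref{gam}), this shows that the tube function of (\ref{fam}) satisfies, for some constant $\gamma>0$,
\begin{equation}
\Psi(ye+ix)\ne0,\qquad k(ye+ix)\succeq\gamma\,k_W(ye+ix)\qquad(y\ge a/2,\ x\in\mathbb{R}^4).
\label{key}
\end{equation}

\paragraph{Completeness.}
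It remains to show that {\it (\ref{key}) implies regularity}. At $y=a$ it says that there are no nodes and that the current is future timelike.

Apply (\ref{SP}) to $\ell\cdot P(ae+ix+\zeta e)$ on $\re\zeta>-a/2$. This gives $|\ell\cdot\partial_tk|\le(2/a)\,\ell\cdot k$. Choosing $\ell$ equal to $k$ at the event in question, and using $m^2\Omega^2=k\cdot k$,
\begin{equation}
|\partial_t\log\Omega|\le 2/a .
\end{equation}
Let $x(\sigma)$, $\sigma\ge0$, be an affinely parametrized future--directed geodesic of $g$, with $g(\dot x,\dot x)=\varepsilon\in\{0,1\}$. The time component of its equation is
\begin{equation}
\frac{d}{d\sigma}\big(\Omega^2\dot t\,\big)=\varepsilon\,\partial_t\log\Omega ,
\end{equation}
so $\Omega^2\dot t$ grows at most linearly in $\sigma$. Since $t-r$ does not decrease along a causal curve, the geodesic stays in a region $|t|\ge r-u_0$. There $\Omega$ has a positive lower bound, by (\ref{low}) and (\ref{key}). Hence $\dot t$, and with it $|\dot{\bf x}|\le\dot t$, is bounded on bounded intervals of $\sigma$. The geodesic therefore extends to all $\sigma\ge0$. The past direction is treated in the same way. This proves Result 4.

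\section{Wide Packets and Complex Zeros}

The smallness of $\nu$ can be dropped when $a$ is large. A function $M(p)=\int e^{-w\cdot p}d\nu(w)$ extends to all $p\in\Gamma+i\mathbb{R}^4$. In particular it is defined on the following part of the complex mass shell:
\begin{equation}
\Sigma=\left\{m(\cosh\theta,\ \hat{\bf n}\sinh\theta):\ 0<\im\theta<\frac\pi2,\ \hat{\bf n}\in S^2\right\}.
\end{equation}

\begin{result}
Let $\nu$ be any complex measure on $\Gamma$ with $\int(1+w^0)\,d|\nu|<\infty$, and consider the packet with momentum wave function $e^{-ap^0}M(p)$.
\begin{enumerate}
\item If $\inf_\Sigma|M|>0$, the packet is regular for all sufficiently large $a$.
\item If, for some $\hat{\bf n}$, $M$ has an isolated zero as a function of $\theta$ in the strip $0<\im\theta<\pi/2$, the packet has a node for all sufficiently large $a$.
\end{enumerate}
\end{result}

Use (\ref{D}) with $\Psi=W$ and $z=ye+ix$. Then $R_w=e^{-A'}$, where
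\[
A'=\int_0^1w\cdot P_W(z+\tau w)\,d\tau .
\]
Put $A=w\cdot P_W(z)$. By (\ref{H2}), $|A'-A|\le(w^0/y)\re A$. If $w^0\le y/2$, it follows that
\[
|e^{-A'}-e^{-A}|\le\frac{w^0}{y}\,(\re A)\,e^{-\re A/2}\le\frac{w^0}{y}.
\]
If $w^0>y/2$, the same difference is at most $2\le4w^0/y$. Thus
\begin{equation}
|D(z)-M(P_W(z))|\le4N_\nu/y .
\label{DM}
\end{equation}

Next, the factorization $z^2=[y+i(t+r)][y+i(t-r)]$ shows that $|z^2|\ge y|z|\ge y^2$. Hankel's expansion gives $K_2(ms)/K_1(ms)=1+O(1/|s|)$ uniformly for large $s$ with $\re s>0$. By (\ref{PW}), therefore, $P_W=mz/s+O(1/y)$ uniformly in $x$. Furthermore,
\begin{equation}
\frac{mz}{s}=m(\cosh\theta,\ \hat{\bf n}\sinh\theta),\qquad\tanh\theta=\frac{ir}{y+it},\qquad{\bf x}=r\hat{\bf n}.
\end{equation}
The map $(t,r)\mapsto ir/(y+it)$ is a homeomorphism from the half--plane $r>0$ onto the upper half--plane, and $\tanh$ maps the strip conformally onto the latter. So $mz/s$ runs through $\Sigma$ for $r>0$, and lies in its closure for $r=0$.

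The function $M$ is Lipschitz on the convex set $\Gamma+i\mathbb{R}^4$, which contains both $P_W$ and $\Sigma$. With (\ref{DM}) this gives
\begin{equation}
\sup_{x\in\mathbb{R}^4}\big|D(ye+ix)-M(mz/s)\big|=O(1/y).
\label{unif}
\end{equation}

In the first case of Result 5, take $a$ large. Then $|D|\ge\frac12\inf_\Sigma|M|>4N_\nu/y$ for all $y\ge a/2$. Equation (\ref{half}) gives (\ref{key}) with $\gamma=1/2$, and the packet is regular.

In the second case, fix $\hat{\bf n}$ and choose a small closed disc in the strip, centred at the zero, with $M\ne0$ on its boundary. Since $M$ is holomorphic in $\theta$, it has positive winding number along that boundary. Regard $D(ae+ix)$ as a continuous function of $\theta$ on the disc. By (\ref{unif}) it has the same winding number for large $a$, so it vanishes inside. This proves Result 5.

As an example, $M=1+qe^{-\tau p^0}$ with $\tau>0$ describes a superposition of two coherent states of different widths. On $\Sigma$ the energy $p^0$ takes every non--real value in the right half--plane. For large $a$ the packet is therefore regular if $|q|<1$, and has nodes if $|q|>1$.

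\section{Concluding Remarks}

The scalar--tensor formulation proposed in \cite{SSG} exists in exact form, and the physical metric of that paper is global and causally complete for a large family of localized states. Three further points should be made.

The first concerns the role of the conformal factor. By Result 2 the kinetic matrix of an exact theory must be degenerate. In (\ref{act}) the degenerate direction is $\Omega$ itself. Thus {\it the conformal factor does not propagate on its own: its field equation identifies the square of the scalar $\chi$ with the density of matter}, and the wave equation of $\chi$ then supplies the quantum potential.

Secondly, some restriction on the state is unavoidable. The functions $1$ and $p^\mu$ are linearly independent on the mass shell, so there is a positive--energy packet $\psi_1$ with spacelike current at the origin. For $s>5/2$, any positive--energy $\psi$ with initial value in $H^s$ tends to zero at spatial infinity, together with its first derivatives. Adding a small and sufficiently distant copy of $\psi_1$ therefore produces a spacelike current somewhere. This property is open in $H^s$, so the regular packets are nowhere dense there.

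Stability can hence hold only in a stronger norm, and Result 4 provides one. The admissible measures form an open ball in a Banach space. The corresponding perturbations $e^{-w\cdot p}e^{-ap^0}f_0(p)$ span a dense subspace of the one--particle Hilbert space, by uniqueness of the Laplace transform. For all these packets the normalized Klein--Gordon density is a true probability density in every frame and at every time. The conclusion of \cite{AF} thus cannot hold as a statement about every normalizable packet.

Finally, Results 1--3 include the full gravitational back--reaction, while Results 4 and 5 are proved only for test fields on Minkowski space. Whether regular dispersing packets survive self--gravitation is not decided here. Result 5 also leaves open the borderline cases, such as zeros of $M$ on the boundary of $\Sigma$.

\end{document}
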